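# A short proof of the classification of complete graphs with polyhedral topological symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flapan, Mellor and Naimi determined which complete graphs have an embedding in $S^3$ whose orientation-preserving topological symmetry group is $A_4$, $S_4$ or $A_5$. We give a much shorter proof. It uses neither the classification of symmetry groups of complete graphs, nor the Subgroup Theorem for spatial graphs, nor Bonahon–Siebenmann theory.

## 1. Introduction

All embedded graphs are tame. For a graph $\Gamma\subset S^3$, let $\mathrm{TSG}_+(\Gamma)$ be the group of automorphisms of $\Gamma$ induced by orientation-preserving homeomorphisms of $(S^3,\Gamma)$. Put
$$R(A_4)=\{0,1,4,5,8\},\quad R(S_4)=\{0,4,8,12,20\},\quad R(A_5)=\{0,1,5,20\}.$$

**Theorem** (Flapan–Mellor–Naimi [4]). *Let $G$ be $A_4$, $S_4$ or $A_5$, and let $m\ge4$. The complete graph $K_m$ has an embedding $\Gamma\subset S^3$ with $\mathrm{TSG}_+(\Gamma)\cong G$ if and only if the residue of $m$ modulo $|G|$ lies in $R(G)$.*

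### Previous work and what is new

Flapan, Naimi and Tamvakis [8] determined the groups that occur for some complete graph. The theorem above is the polyhedral part of the classification for each $m$, which was completed in [6] and [1]. Those papers quote it from [4], and I know of no other proof.

The contribution here is a simpler proof. There are four simplifications.

1. **Necessity.** The proof in [4] uses six lemmas, a result on $K_{4r+3}$ from [2], and tables of fixed-vertex counts. Here one lemma about the two fixed points of $A_4$ (Lemma 3) does the main work for all three groups.
2. **Symmetric embeddings.** Two long edge-embedding lemmas, with four and five hypotheses, are replaced by one short induction (Lemma 4). The symmetric embeddings for $A_4$ need no separate construction.
3. **Excluding extra symmetries.** The proof in [4] uses the classification of [8] and the Subgroup Theorem of [5], which rests on a JSJ analysis of local knots. We use an identity among three cycles (Lemma 6), followed by one argument for all three groups and all $m>5$.
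4. **The group $A_4$ on $K_4$.** The proof in [4] appeals to Bonahon–Siebenmann theory to show that a certain knot is non-invertible. In our embedding each triangle is visibly a sum of three copies of Trotter's pretzel knot.

Several ideas are retained from [4]: the reduction to isometries, the observations in Lemma 1, the vertex configurations for $S_4$ and $A_5$, general position in a quotient, and the use of a non-invertible triangle. Marking edges with local knots is a standard device [5, 7].

### Results used

We use no lemma of [4] without proof. Besides elementary facts about groups and knots, we use the following published results.

**Rigidity** ([7, Proposition 3] with [3, Theorem E]). *For every embedding $\Gamma$ of a 3-connected graph in $S^3$, there is an embedding of the same graph on which the permutation group $\mathrm{TSG}_+(\Gamma)$ is induced by an isomorphic subgroup of $SO(4)$.*

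This general theorem is our only deep input, and it is also the starting point of [4]. It applies to $K_m$ for $m\ge4$.

**Unique factorization** (Schubert [10]). *Every oriented knot is a connected sum of oriented prime knots, unique up to order.*

**A non-invertible knot** (Trotter [11]). *The pretzel knot $P(3,5,7)$ is not invertible: no orientation-preserving homeomorphism of $S^3$ carries it to itself with its direction reversed.*

## 2. Fixed vertices

In Lemmas 1 and 3, $G$ is a finite subgroup of $SO(4)$ that preserves an embedding $\Gamma$ of $K_m$, with $m\ge4$.

The fixed set in $S^3$ of an element $g\ne1$ is empty or a great circle, the *axis* of $g$. A subgroup that fixes a great circle pointwise acts faithfully by rotations on the orthogonal plane, so it is cyclic. Thus the fixed set of a noncyclic subgroup is empty or an antipodal pair.

A finite-order homeomorphism of an arc that fixes both ends is the identity. So the stabilizer of an edge acts on that edge through a group of order at most two. This gives:

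**(E)** *A subgroup that fixes both ends of an edge fixes the edge pointwise and is cyclic. A subgroup preserves an edge if and only if it fixes an interior point of that edge.*

**Lemma 1.** *Let $1\ne g\in G$.*

(a) *$g$ fixes at most three vertices. If it fixes three, its axis is the triangle they span.*

(b) *If $g$ has order 2, it fixes at most two vertices.*

(c) *If $g$ has order 4, it fixes no vertex.*

*Proof.* (a) By (E), three fixed vertices span a pointwise fixed triangle, which must be the whole axis.

(b) By (a), $g$ moves some vertex $u$. It preserves the edge from $u$ to $gu$, so it fixes an interior point of that edge. Its axis is therefore not a triangle of fixed vertices.

(c) Choose a vertex $u$ moved by $g^2$. Then $g^2$ fixes an interior point of the edge from $u$ to $g^2u$. If $g$ had an axis, it would be the axis of $g^2$. Then $g$ would preserve this edge, forcing $g^2u=u$. ∎

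Rigidity turns this into a statement about arbitrary embeddings.

**Corollary 2.** *For any embedding of $K_m$ with $m\ge4$, a nontrivial element of $\mathrm{TSG}_+$ fixes at most three vertices, and an involution fixes at most two.* ∎

**Lemma 3.** *Let $A\le G$ be isomorphic to $A_4$, and let $V$ be its Klein four-subgroup.*

(a) *$V$ and $A$ have the same fixed set in $S^3$, an antipodal pair $\{\pm p\}$.*

(b) *$V$ preserves no edge. Hence neither of $\pm p$ is interior to an edge, and at most one of them is a vertex.*

(c) *An element $g\neq1$ of the stabilizer $G_p$ fixes at most two vertices. If the normalizer $N$ of $\langle g\rangle$ in $G_p$ is noncyclic, then $g$ fixes no vertex other than $\pm p$. In particular, $V$ acts freely on the vertices other than $\pm p$.*

*Proof.* (a) The involutions of $V$ are not central in $A$, so none is $-I$. Each therefore has eigenvalues $1,1,-1,-1$. Averaging traces shows that the subspace fixed by $V$ has dimension $(4+0+0+0)/4=1$. The group $A$ preserves this line. It acts trivially on the line, since it has no subgroup of index two.

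(b) If $V$ preserved an edge, it would fix an interior point of it, and by (a) so would $A$. Having no subgroup of index two, $A$ would fix both ends of the edge. This contradicts (E). The remaining assertions follow, since $V$ would preserve an edge with $p$ or $-p$ in its interior, or an edge joining them.

(c) The axis of $g$ contains both of $\pm p$, so by (b) it is not contained in $\Gamma$. By Lemma 1(a), $g$ fixes at most two vertices, and $N$ permutes them.

Suppose $N$ is noncyclic, so that its fixed set is $\{\pm p\}$. If $g$ fixed two vertices, $N$ would fix an interior point of the edge between them, contrary to (b). If $g$ fixes just one vertex, then $N$ fixes it, so it is $p$ or $-p$. ∎

## 3. The congruences are necessary

By Rigidity, we may assume that the polyhedral group $G$ lies in $SO(4)$ and preserves an embedding of $K_m$. Apply Lemma 3 to a subgroup $A\cong A_4$. It gives
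$$m\equiv\begin{cases}1\pmod4&\text{if one of $\pm p$ is a vertex,}\\0\pmod4&\text{otherwise.}\end{cases}\tag{1}$$

The number of vertices fixed by an element of order 3 is at most three and is congruent to $m$ modulo 3. Hence:

**(2)** *If $m\equiv1\pmod3$, an element $g$ of order 3 fixes exactly one vertex, and the normalizer of $\langle g\rangle$ fixes that vertex too.*

**The group $A_4$.** If $m$ is even, (1) gives $m\equiv0,4,8\pmod{12}$. If $m$ is odd, one of $\pm p$ is a vertex. By Lemma 3(c), an element of order 3 then fixes one or two vertices, so $3\nmid m$. With (1), this gives $m\equiv1,5\pmod{12}$.

**The group $S_4$.** A 4-cycle fixes no vertex, so $m$ is even. By (1) and Lemma 3(c), $4\mid m$ and $V$ acts freely on the vertices. It remains to exclude $m\equiv16\pmod{24}$.

In that case (2) shows that a transposition fixes a vertex. By parity and Lemma 1(b), every transposition then fixes exactly two vertices. A Sylow 2-subgroup consists of $V$, two 4-cycles and two transpositions. By Burnside's lemma it has $(m+4)/8$ orbits on the vertices, which is not an integer.

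**The group $A_5$.** Suppose first that $G$ fixes a point of $S^3$, so that $G=G_p$. Every nontrivial cyclic subgroup of $A_5$ has a noncyclic normalizer, of order 4, 6 or 10. By Lemma 3, $G$ acts freely on all the vertices but at most one. Thus $m\equiv0,1\pmod{60}$.

Suppose next that $G$ fixes no point. The irreducible characters of $A_5$ have degrees $1,3,3,4,5$. So $\mathbb R^4$ is the irreducible representation of degree 4, the sum-zero part of the permutation representation on five letters. In it a 5-cycle fixes no nonzero vector, so $5\mid m$. Together with the result for $A_4$, this leaves $m\equiv0,5,20,25,40\pmod{60}$.

In the last two cases $m\equiv 1\pmod 3$. By (2), a 3-cycle fixes exactly one vertex $v$, and some involution also fixes $v$. That involution lies in a subgroup $A_4$, which fixes $v$ by Lemma 3. This subgroup is maximal and $G$ does not fix $v$, so the orbit of $v$ is the natural five-point $A_5$-set. But a 3-cycle fixes two points of that set, a contradiction. Hence $m\equiv0,5,20\pmod{60}$. ∎

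## 4. Symmetric embeddings

Let $G\le SO(4)$ be finite. A *core* for $G$ is a $G$-invariant, piecewise geodesic, finite simple graph $\Delta\subset S^3$, possibly empty or disconnected, such that:

- **(C1)** any two vertices fixed by the same nontrivial element of $G$ are adjacent;
- **(C2)** for every involution $t\in G$, infinitely many points of $S^3\setminus\Delta$ have stabilizer exactly $\langle t\rangle$.

A core for $G$ is also a core for every subgroup of $G$.

**Lemma 4.** *For every $n\ge0$, a core with $r$ vertices extends to a $G$-invariant, piecewise geodesic embedding of $K_{r+n|G|}$ whose new vertices form $n$ free orbits.*

*Proof.* Let $\Sigma$ be the union of the axes. Add $n$ orbits of points outside $\Sigma$ and the core, as isolated vertices. The result is again a core. By induction, it now suffices to enlarge a core $\Delta$, without adding vertices, to a core in which two given nonadjacent vertices $u,v$ are adjacent.

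By (C1), the stabilizer of $\{u,v\}$ is either trivial or generated by an involution $t$ that exchanges $u$ and $v$. In the first case put $z=v$. In the second, choose $z\notin\Delta$ with stabilizer $\langle t\rangle$.

The open set $X=S^3\setminus(\Sigma\cup\Delta)$ is connected, and $G$ acts freely on it. We claim that there is a piecewise geodesic arc $\alpha$ from $u$ to $z$ whose interior lies in $X$ and projects injectively to $X/G$. Start with short segments at $u$ and $z$ in generic directions. Apart from their initial points, all their translates are disjoint and lie in $X$. Join their free ends by a path in $X$. General position in the 3-manifold $X/G$ removes all double points by a small perturbation of this path. Lifting the perturbation gives $\alpha$.

The translates $g\alpha$, for $g\in G$, have pairwise disjoint interiors. Put $e=\alpha$ in the first case and $e=\alpha\cup t\alpha$ in the second. In the second case exactly two translates of $\alpha$ end at each point of the orbit of $z$. So in both cases the translates of $e$ are arcs with disjoint interiors, one for each pair in the orbit of $\{u,v\}$. Add them as edges. They meet $\Sigma$ in finitely many points, so the enlarged graph is a core. ∎

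**Lemma 5.** *For $G=A_4,S_4,A_5$ and every $r\in R(G)$, some copy of $G$ in $SO(4)$ has a core with $r$ vertices. For $r=8,12,20$ the core can be taken to be a disjoint union of edges.*

*Proof.* We use three faithful orientation-preserving actions on $\mathbb R^4$.

- *Icosahedral.* $A_5$ acts on $\mathbb R^3\oplus\mathbb R$ by the rotations of an icosahedron in the first summand.
- *Simplex.* $A_5$ permutes the vertices of a regular 4-simplex centred at the origin.
- *Prism.* $S_4$ permutes the vertices $v_1,\dots,v_4$ of a regular tetrahedron $T\subset\mathbb R^3$ centred at the origin. It acts on $\mathbb R^3\oplus\mathbb R$ by $g(x,s)=(gx,\operatorname{sgn}(g)s)$, preserving the prism $T\times[-1,1]$.

The table lists the cores. Those in the simplex and the prism lie on the boundary of the polytope, so radial projection embeds them in $S^3$.

| $G$ | Action | $r$ | Core |
|---|---|---|---|
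| $A_5$ | icosahedral | 0 | empty |
| $A_5$ | icosahedral | 1 | the point $(0,1)$ |
| $A_5$ | simplex | 5 | the 1-skeleton |
| $A_5$ | simplex | 20 | the middle thirds of the ten edges |
| $S_4$ | prism | 0 | empty |
| $S_4$ | prism | 4 | the 1-skeleton of $T\times\{0\}$ |
| $S_4$ | prism | 8 | the four edges $\{v_i\}\times[-1,1]$ |
| $S_4$ | prism | 12 | the middle thirds of the six edges of $T\times\{0\}$ |
| $S_4$ | prism | 20 | the union of the previous two |

For $A_4$, restrict the actions with $r=0,1,4,5,8$ to a subgroup $A_4$. It remains to check the two conditions for the table.

*(C1).* The cores with $r\le5$ are complete graphs. In the others, the trisection points correspond to ordered pairs $(i,j)$ of distinct letters, and $(i,j)$ is adjacent to $(j,i)$. A nontrivial element of $S_4$ or $A_5$ fixes at most two letters. So if it fixes two trisection points, they are adjacent.

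A nontrivial element that fixes a prism vertex $(v_i,\pm1)$ is even and fixes $i$, so it is a 3-cycle. The only core vertices it fixes are the two ends of $\{v_i\}\times[-1,1]$.

*(C2).* Since $G$ has trivial centre, an involution $t$ is not $-I$, so it has an axis. This axis is not contained in the core. Indeed, only the cores with $r=4,5$ contain a cycle, and in these $t$ fixes at most two vertices. So an open arc of the axis misses the core.

At all but finitely many points of the axis, the stabilizer is the cyclic group that fixes the whole axis. If this group were larger than $\langle t\rangle$, it would be generated by a 4-cycle of $S_4$. But a 4-cycle acts with eigenvalues $-1,-1,i,-i$ and has no axis. ∎

## 5. Removing extra symmetries

By Lemma 1(a), a finite subgroup of $SO(4)$ that preserves an embedded $K_m$, $m\ge4$, acts faithfully on the vertices. We identify it with the resulting permutation group.

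**Lemma 6.** *Let a finite group $G\le SO(4)$ preserve a piecewise geodesic embedding $\Gamma$ of $K_m$, with $m\ge4$. There is an embedding $\Gamma'$ with the same vertices such that $\mathrm{TSG}_+(\Gamma')$ contains $G$ and preserves every $G$-orbit of edges.*

*Proof.* The torus knots $T(2,2k+1)$, $k\ge1$, are distinct, prime and invertible. Assign a different one, $J_O$, to each edge orbit $O$, avoiding the finitely many prime summands of cycles of $\Gamma$. Take a $G$-invariant family of small disjoint balls centred at the midpoints of the edges. Form $\Gamma'$ by tying $J_O$ into each edge of $O$, inside its ball.

Let $g\in G$. The graphs $g\Gamma'$ and $\Gamma'$ agree outside the balls. Inside each ball they are arcs with the same ends and the same oriented knot type, because $g$ preserves orientation and $J_O$ is invertible. So $g$, followed by a homeomorphism supported in the balls, preserves $\Gamma'$. Thus $G\le\mathrm{TSG}_+(\Gamma')$.

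Fix $O$. For a cycle $C$ of $\Gamma'$, let $\mu(C)$ be the multiplicity of $J_O$ in its prime factorization. This is independent of the direction of $C$ and invariant under $\mathrm{TSG}_+(\Gamma')$. By construction, it equals the number of edges of $C$ in $O$. For any four distinct vertices $a,b,c,d$, therefore,
$$\mu(abc)+\mu(abd)-\mu(acbd)=\begin{cases}2&\text{if }ab\in O,\\0&\text{otherwise,}\end{cases}$$
since all edges other than $ab$ cancel. Hence $\mathrm{TSG}_+(\Gamma')$ preserves $O$. ∎

### The congruences are sufficient when $(G,m)\ne(A_4,4)$

Write $m=r+n|G|$ with $r\in R(G)$. Construct $\Gamma$ by Lemmas 5 and 4, and then $\Gamma'$ by Lemma 6. We show that $H=\mathrm{TSG}_+(\Gamma')$ equals $G$.

**The case $m>5$.** There is an edge $uu'$ whose $G$-orbit $M$ consists of pairwise disjoint edges. If $n=0$, then $r\in\{8,12,20\}$ and any edge of the core will do. If $n>0$, take $u$ in a free orbit and $u'=su$ for an involution $s$. The edges of $M$ then correspond to the cosets $g\langle s\rangle$.

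By Lemma 3(b), some involution $t\in G$ moves the edge $uu'$. So the four vertices $u$, $u'$, $v=tu$ and $v'=tu'$ are distinct.

Let $h\in H$. It carries the edge $uv$ to an edge in the same $G$-orbit. Since $t$ exchanges $u$ and $v$, there is $g\in G$ such that $g^{-1}h$ fixes both $u$ and $v$. As $g^{-1}h$ preserves $M$, it also fixes their partners $u'$ and $v'$. By Corollary 2, $g^{-1}h=1$. Hence $H=G$.

**The case $m=5$.** A transposition fixes three vertices, so by Corollary 2 none lies in $H$. If $G=A_5$, this gives $H=G$. If $G=A_4$, the four edges at the vertex fixed by $G$ form an orbit, so $H$ fixes that vertex. Then $A_4\le H\le S_4$, and again $H=G$.

**The case $m=4$, $G=S_4$.** Here $G$ is already the full automorphism group. ∎

## 6. The group $A_4$ on $K_4$

We construct an $A_4$-invariant embedding of $K_4$ whose triangles are non-invertible. Consider the following two-strand tangle $\tau$. The boxes contain 3, 5 and 7 vertical half-twists of the same sign, and X is a single crossing of either sign.

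```
             top
     |                 |
     |   .--.   .--.   |
     |   |  |   |  |   |
     [ 3 ]  [ 5 ]  [ 7 ]
     |   |  |   |  |   |
     |   '--'   '--'   |
       \             /
          \       /
              X
          /       \
            bottom
```

It has two properties.

**(T1)** *One strand joins the two left ends, the other joins the two right ends, and neither crosses itself.* Indeed, since 3, 5 and 7 are odd, each strand passes exactly once through each box and emerges on the opposite side. The crossing X returns it to its original side.

**(T2)** *Joining the two top ends, and also the two bottom ends, gives $P=P(3,5,7)$.* The result is the standard pretzel diagram with one extra kink.

This is an explicit instance of a phenomenon studied by Kinoshita [9]: a theta-curve can contain a prescribed knot while its other two cycles are unknotted. We need only (T1) and (T2).

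Draw $K_4$ on a round sphere in $\mathbb R^3$ as the radial projection of a regular tetrahedron. The rotation group $A_4$ acts simply transitively on the twelve corners of the four faces. In one face, cut off a corner $v$ by a short arc whose ends lie on the two edges at $v$, at distances $\varepsilon$ and $2\varepsilon$ from $v$. For small $\varepsilon$, the twelve translates of this arc are disjoint. Thicken them equivariantly to twelve disjoint thin rectangles, each crossed by the two edges of its corner.

In one rectangle, replace the two edge segments by $\tau$, with its top towards $v$. Copy this replacement to the other rectangles using $A_4$. By (T1), every edge keeps its endpoints. Pushing the overcrossings radially outwards, equivariantly, gives an $A_4$-invariant embedding $\Gamma$ of $K_4$ in $S^3=\mathbb R^3\cup\{\infty\}$.

Let $abc$ be the cycle corresponding to a face, and erase the other three edges. In each rectangle belonging to another face, at most one strand of $\tau$ remains. By (T1), that strand has no crossings and can be straightened. In each of the three rectangles belonging to the chosen face, both strands remain, and the path through the nearby vertex joins their top ends. By (T2), each of these three corners contributes a connected summand $P$.

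The rotation of order 3 about the face permutes these summands and preserves the direction of the cycle. So, for one of the two orientations of $P$, the oriented cycle $abc$ is
$$P\mathbin{\#}P\mathbin{\#}P.$$

If this knot were invertible, unique factorization would make $P$ invertible, contrary to Trotter's theorem. The transposition $(ab)$ reverses the cycle $abc$, so it does not lie in $\mathrm{TSG}_+(\Gamma)$. Since $A_4\le\mathrm{TSG}_+(\Gamma)\le S_4$, we conclude that $\mathrm{TSG}_+(\Gamma)=A_4$. This completes the proof of the Theorem. ∎
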